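\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{algo}{Algorithm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dlog}{\ell\delta}
\newcommand{\el}{\mathrm{el}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\lc}{lc}
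\DeclareMathOperator{\trdeg}{trdeg}

\title[The Elementary Part of a Liouvillian Field]{On the Elementary Part of a Liouvillian Field and the Elementary Solutions of Linear Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be the algebraic closure of a finitely generated field of characteristic zero and let $K\subseteq F$ be Liouvillian extensions of $C(x)$, built from algebraic functions, integrals and exponentials of integrals in any order. We give an algorithm which computes the field of all elements of $F$ that are elementary over $K$. In particular, it is decidable whether a Liouvillian function is elementary. Risch's problem is the special case of one integral of an elementary function.

As an application we compute all elementary solutions of a linear differential equation of any order with coefficients in $K$, and of its Riccati equation. It follows that one can decide whether a D-finite power series is elementary.
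\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Solutions in Finite Terms}
There are two classical notions of a function in finite terms. An \emph{elementary} function is built from rational functions by algebraic operations, logarithms and exponentials. For a \emph{Liouvillian} function arbitrary integrals are allowed as well. The second class is larger, since it contains $\int e^{x^2}dx$. But the non-elementary constituents of a Liouvillian expression may cancel. For instance, with suitable constants of integration,
\begin{equation}\label{eq:intro}
\int\Big(\frac1x+\int e^{x^2}dx\Big)dx\;-\;x\int e^{x^2}dx\;=\;\log x-\frac12e^{x^2}.
\end{equation}
This leads to two decision problems.
\begin{itemize}
\item[(1)] Decide whether a given Liouvillian function is elementary, and if so find an elementary expression for it.
\item[(2)] Find all elementary solutions of a given linear differential equation
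\[
L(y)\,=\,y^{(n)}+b_{n-1}y^{(n-1)}+\dots+b_0y\,=\,b .
\]
\end{itemize}
Both contain the problem of integration in finite terms.

\subsection*{State of the Art of the Two Problems}
For one integral of an elementary function, problem (1) was solved by R.~Risch \cite{Ris69,Ris70}; see M.~Bronstein \cite{Bro90} for towers with algebraic steps. Integrands in transcendental Liouvillian extensions are treated in \cite{SSC85,Raa13,CDG26}. These algorithms decide whether an integral is elementary \emph{over the field of the integrand}. This differs from (1), because that field may already contain non-elementary functions.

The \emph{Liouvillian} solutions of $L(y)=0$ were computed by J.~Kovacic \cite{Kov86} in order two and by M.~F.~Singer \cite{Sin81} in any order over $C(x)$. In \cite{Sin91} Singer allowed coefficients in an elementary extension of $C(x)$, or in an algebraic extension of a purely transcendental Liouvillian extension. The \emph{algebraic} solutions over $C(x)$ can be singled out as well, and A.~Bostan, B.~Salvy and Singer \cite{BSS25} decide whether a D-finite series is algebraic.

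The elementary solutions lie between these two classes. Their structure was studied by M.~Rosenlicht and Singer \cite{RS77} and by J.~H.~Davenport and Singer \cite{DS86}; see also the survey \cite{Sin90}. The differential Galois group does not detect them, since $\log x$ and an elliptic integral both give the group $\mathbb{G}_a$ over the field of their integrand. Recently R.~Jaoui and J.~Kirby \cite{JK25} showed that for linear equations with elementary coefficients every implicitly elementary solution is elementary. They also obtained Galois-theoretic necessary conditions and decidability results for several classes of equations. We know of no earlier algorithm for problem (1), and of none for problem (2) with arbitrary elementary or Liouvillian coefficients.

\subsection*{The Contribution of the Paper}
We solve both problems. Let $C$ be the algebraic closure of an explicitly given finitely generated extension of $\Q$. A \emph{Liouvillian field} is a Liouvillian extension of $C(x)$ with constants $C$, given by its tower.

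\begin{maintheorem}\label{thm:A}
There is an algorithm which, for Liouvillian fields $K\subseteq F$, computes the field $F_{\el}$ of all elements of $F$ that are elementary over $K$. The field $F_{\el}$ is returned as a tower over $K$ in which each generator is algebraic over the preceding field or has one of the forms
\[
v+\sum_j\gamma_j\log w_j,\qquad \exp\Big(v+\sum_j\gamma_j\log w_j\Big),
\]
with explicit $\gamma_j\in C$ and explicit $v,w_j$ in the preceding field.
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
Let $K$ be a Liouvillian field, $0\ne L\in K[\partial]$ and $b\in K$. In the following, elementary means elementary over $K$.
\begin{enumerate}
\item One can compute a monic right factor $L_{\el}\in K[\partial]$ of $L$ such that a solution $y$ of $L(y)=0$, in any differential field extension of $K$, is elementary if and only if $L_{\el}(y)=0$. One can also compute elementary expressions for a fundamental system of $L_{\el}$.
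\item One can decide whether $L(y)=b$ has an elementary solution, and find one if it does.
\item One can decide whether the Riccati equation of $L$ has an elementary solution. Its elementary solutions in a differential closure of $K$ are parametrized by a computable intersection of quadrics in a projective space over $C$.
\end{enumerate}
\end{maintheorem}

We deduce that one can decide whether a D-finite series is elementary (Corollary~\ref{cor:series}), and whether an element of a given Picard--Vessiot field is elementary (Corollary~\ref{cor:PV}).

\subsection*{Horizontal Forms}
Suppose that $K$ is algebraically closed in $F$ and that $F_{\el}\neq K$. We show that there is $z\in F\setminus K$ such that $z'$ or $z'/z$ lies in $K$ and has an elementary integral. The difficulty is to find $z$, because the right hand side of its differential equation is an unknown element of $K$.

Passing to K\"ahler differentials removes this unknown. The space $\Omega_{F/K}$ is a differential module, and $z'\in K$ holds exactly when $dz$ is horizontal. Likewise $z'/z\in K$ holds exactly when $dz/z$ is horizontal. The horizontal forms are the solutions in $F$ of one explicit linear system. Their poles bound the poles of $z$ in the first case and the support of its divisor in the second. This use of differentials is an algorithmic counterpart of the method of J.~Ax \cite{Ax71} and Rosenlicht \cite{Ros76}.

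\subsection*{Linear Systems over Mixed Towers}
To carry this out we must solve linear systems in an arbitrary Liouvillian field. We climb the tower following Singer \cite{Sin91}. An exponential step requires the rational relations among given elements modulo logarithmic derivatives. We obtain these, also above algebraic steps, from a linear system in $\Omega_{K/C}$. The same computation tells which linear combinations of given elements have an elementary integral.

\subsection*{The Structure of the Paper and Conclusions}
Part~\ref{part:I} fixes the setting and bounds the exact and logarithmic parts of a form. Part~\ref{part:II} provides the subroutines for linear equations. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Part~\ref{part:III}. The appendix contains the computation of units, which is the only arithmetic ingredient.

Our results concern decidability, and we give no complexity bound. As in Risch's algorithm, the algebraic relations among the constants are part of the input. We do not treat towers in which further functions are adjoined on top of a Picard--Vessiot extension that is not Liouvillian.

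\part{Differential Fields and Their Forms}\label{part:I}

\section{Liouvillian Fields and Elementary Elements}

All fields have characteristic zero, and $\ol K$ is an algebraic closure of $K$. A finitely generated extension of $C$ is given by a transcendence basis and the minimal polynomial of a primitive element. For such fields we use the standard algorithms of commutative algebra without further comment. These include factorization, elimination, relative algebraic closures, normal projective models and their spaces of sections. They also include the linear relations among finitely many elements over $\Q$, over $C$ or over a given subfield.

A \emph{differential function field} is such a field with a derivation, given on the generators, whose field of constants is $C$. We write $\dlog(w)=w'/w$, and $x'=1$.

\begin{definition}
Consider a tower $K=K_0\subseteq\dots\subseteq K_r$ of differential fields with $K_i=K_{i-1}(t_i)$.
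\begin{enumerate}
\item It is \emph{Liouvillian} if it has no new constants and each $t_i$ is algebraic over $K_{i-1}$, or $t_i'\in K_{i-1}$, or $\dlog(t_i)\in K_{i-1}$.
\item It is \emph{elementary} if each $t_i$ is algebraic over $K_{i-1}$, or $t_i'=\dlog(w)$, or $\dlog(t_i)=v'$, with $v,w\in K_{i-1}$. New constants are allowed here.
\item An element $y$ of a differential extension of $K$ is \emph{elementary over} $K$ if $K\langle y\rangle$ has a differential $K$-embedding into an elementary extension of $K$.
\end{enumerate}
\end{definition}

We work in a differentially closed field $\U$ with constants $C$ that contains the differential function fields under discussion, for example a differential closure. A finite system of differential equations and inequations over a differential subfield of $\U$ has a solution in $\U$ as soon as it has one in some extension of that subfield \cite{Mar96}.

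\begin{lemma}\label{lem:inside}
Let $K$ be a differential subfield of $\U$.
\begin{enumerate}
\item If $y\in\U$ is elementary over $K$, then $y$ lies in an elementary extension of $K$ inside $\U$.
\item If a finite system of differential equations and inequations over $K$ in one unknown has an elementary solution, then it has an elementary solution in $\U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y$ as a rational function of the generators $t_1,\dots,t_r$ of an elementary tower. Take this equation, the relation defining each $t_i$ (monic in the algebraic case), and the non-vanishing of all denominators. This is a finite system over $K$ in $y,t_1,\dots,t_r$. Each of its solutions generates an elementary tower containing the value of $y$. For (a) regard it as a system over $K\langle y\rangle$ in $t_1,\dots,t_r$. For (b) add the given system.
\end{proof}

By composing towers inside $\U$ we see that the elements of $\U$ which are elementary over $K$ form an algebraically closed differential field. This field does not change if we enlarge $K$ by elementary elements. For $C\subseteq K\subseteq\U$ we define the $C$-vector space
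\[
\I(K)\,:=\,\Big\{\,v'+\sum_j\gamma_j\,\dlog(w_j)\ \Big|\ v\in K,\ w_j\in K^\times,\ \gamma_j\in C\,\Big\}.
\]
In such a sum the $\gamma_j$ may be taken linearly independent over $\Q$, by passing to a basis of the group they generate. If $z'$ or $\dlog(z)$ lies in $\I(K)$, then $z$ is elementary over $K$ and has one of the two forms in Theorem~\ref{thm:A}.

\begin{lemma}\label{lem:trace}
Let $C\subseteq K\subseteq\U$ be differential fields and $y\in\ol K$. If $y'\in K$, then $y\in K$. If $\dlog(y)\in K$, then $\dlog(y)\in\Q\,\dlog(K^\times)$. Moreover, $\I(\ol K)\cap K=\I(K)$.
\end{lemma}

\begin{proof}
In a finite extension of degree $e$ we have $\mathrm{Tr}(v')=\mathrm{Tr}(v)'$ and $\mathrm{Tr}(\dlog(w))=\dlog(\mathrm{N}(w))$, and $\frac1e\mathrm{Tr}$ is the identity on $K$. This gives the last two claims. For the first, note that $y-\frac1e\mathrm{Tr}(y)$ is a constant.
\end{proof}

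\section{Differential Modules and the Lie Derivative}

A \emph{differential module} over $K$ is a finite-dimensional $K$-vector space $M$ with an additive map $\partial$ such that $\partial(fm)=f'm+f\partial m$. The elements of $M^\partial:=\ker\partial$ are called \emph{horizontal}. They form a vector space of dimension at most $\dim M$ over the constants. A \emph{stable line} is a submodule of dimension one.

\begin{definition}
A differential function field $K$ is \emph{effective} if we have algorithms for the following two tasks, for every differential module $M$ over $K$.
\begin{itemize}
\item[(R)] Compute a $C$-basis of $M^\partial$.
\item[(E)] Compute a finite set $S\subset K$ such that every stable line of $M$ has a generator in $\ker(\partial+s)$ for some $s\in S$.
\end{itemize}
\end{definition}

By (R), the finite-dimensional $C$-spaces $\ker(\partial+s)$ are then computable too.

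For $L=\sum_{i=0}^nb_i\partial^i$ the Riccati equation is
\[
\Ric_L(u):=\sum_ib_iP_i(u)=0,\qquad\text{where}\quad P_0=1,\quad P_{i+1}=P_i'+uP_i .
\]
Thus $L(y)=y\Ric_L(\dlog(y))$. Writing $L_\varphi:=\sum b_i(\partial+\varphi)^i$, we have $\Ric_L(u)=\Ric_{L_\varphi}(u-\varphi)$.

In the companion module of $L$ the horizontal vectors are the $(y,y',\dots,y^{(n-1)})$ with $L(y)=0$. The stable lines are generated by the vectors $m=(P_0(u),\dots,P_{n-1}(u))$ with $\Ric_L(u)=0$, and $(\partial+u)m=0$. So (E) asks for a finite set $S$ such that all Riccati solutions in $K$ lie in $S+\dlog(K^\times)$. If $K\ne C$, the cyclic vector lemma turns every differential module effectively into a companion module \cite[Chapter~2]{vdPS03}.

\begin{lemma}\label{lem:param}
Suppose that {\rm(R)} can be solved over $K$.
\begin{enumerate}
\item For a finite-dimensional $C$-subspace $Z$ of a differential module $M$ over $K$, the $C$-space $\{m\in M\mid\partial m\in Z\}$ is finite-dimensional and computable.
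\item Let $M$ be a differential module over a differential function field $F\supseteq K$, and let $N\subseteq M$ be a finite-dimensional $K$-subspace. Then $N\cap M^\partial$ is computable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $m_1,\dots,m_r$ span $Z$. Apply (R) to $M\oplus K^r$ with $\partial(m,c)=(\partial m-\sum c_im_i,\,c')$.

(b) Put $N_0=N$ and $N_{j+1}=\{m\in N_j\mid\partial m\in N_j\}$. This is the kernel of a $K$-linear map $N_j\to M/N_j$. The chain stops at a differential module over $K$ which contains $N\cap M^\partial$. Apply (R) to it.
\end{proof}

Let $k\subseteq F$ be differential fields with $\trdeg(F/k)$ finite. The kernel of $d\colon F\to\Omega_{F/k}$ is the algebraic closure of $k$ in $F$. The \emph{Lie derivative} $\partial(f\,dg)=f'\,dg+f\,d(g')$ makes $\Omega_{F/k}$ a differential module over $F$, see \cite{Ax71,Ros76}. It satisfies
\begin{equation}\label{eq:lie}
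\partial(dv)=d(v'),\qquad\partial\Big(\frac{dw}{w}\Big)=d(\dlog(w)).
\end{equation}

\begin{lemma}[{Ax, Rosenlicht \cite{Ax71,Ros76}}]\label{lem:ax}
Let $k\subseteq E$ be fields, let $v\in E$ and $w_j\in E^\times$, and let $\gamma_j\in k$ be linearly independent over $\Q$. If $dv+\sum\gamma_j\,dw_j/w_j=0$ in $\Omega_{E/k}$, then $v$ and all $w_j$ are algebraic over $k$.
\end{lemma}

\section{Bounding the Exact and the Logarithmic Part of a Form}

In this section $k\subseteq F$ are finitely generated extensions of $C$, and $k$ is algebraically closed in $F$. No derivation is involved.

\begin{lemma}\label{lem:units}
For a finitely generated $k$-subalgebra $R$ of $F$ we can compute a finitely generated subgroup $U$ of $F^\times$ such that every unit of $R$ has a positive power in $k^\times U$.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:units}.
\end{proof}

\begin{proposition}\label{prop:bound}
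Let $W\subset\Omega_{F/k}$ be a finite-dimensional $C$-subspace. We can compute a finite-dimensional $k$-subspace $V$ of $F$ and a finitely generated subgroup $U$ of $F^\times$ with the following property. If
\[
\omega=dv+\sum_j\gamma_j\frac{dw_j}{w_j}\in W
\]
with $v\in F$, $w_j\in F^\times$ and $\Q$-linearly independent $\gamma_j\in C$, then $v\in V$ and every $w_j$ has a positive power in $k^\times U$.
\end{proposition}

\begin{proof}
We may assume $F\ne k$. Let $X$ be a normal projective model of $F/k$ and let $y_1,\dots,y_d$ be a transcendence basis. Write a basis of $W$ as $\sum_lg_{il}\,dy_l$. Choose a hypersurface section $D$ of $X$ which is at least the sum of the polar divisors of all $g_{il}$ and all $y_l^2$. Let $V=H^0(X,\mathcal O(D))$, and obtain $U$ from Lemma~\ref{lem:units} for the coordinate ring of the affine variety $X\setminus D$.

Let $P$ be a prime divisor of $X$. The completion of $F$ at $P$ is $\kappa((\pi))$ with $k\subseteq\kappa$. Evaluating $\omega$ on the $k$-derivation $\theta=\partial/\partial\pi$ gives
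\[
\omega(\theta)=\theta(v)+\sum_j\gamma_j\,\theta(w_j)/w_j .
\]
By the choice of $D$, this series has a pole of order at most $\ord_PD$. If $v$ has a pole of order $e\geq1$ at $P$, then $\omega(\theta)$ has one of order $e+1$. Hence $v\in V$.

The coefficient of $\pi^{-1}$ in $\omega(\theta)$ is $\sum\gamma_j\ord_P(w_j)$. It vanishes if $P$ is not a component of $D$, and then all $\ord_P(w_j)$ are zero. As $X$ is normal, the $w_j$ are units on $X\setminus D$.
\end{proof}

\part{Linear Differential Equations over Liouvillian Fields}\label{part:II}

\section{Relations Modulo Logarithmic Derivatives}

\begin{proposition}\label{prop:log}
Suppose that {\rm(R)} can be solved over $K$, and let $f_1,\dots,f_r\in K$. We can compute bases of
\begin{enumerate}
\item the $C$-space of all $c\in C^r$ with $\sum c_if_i\in\I(K)$,
\item the $\Q$-space of all $q\in\Q^r$ with $\sum q_if_i\in\Q\,\dlog(K^\times)$,
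\end{enumerate}
together with the corresponding representations of these sums.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:param}(a) we can compute
\[
W=\{\omega\in\Omega_{K/C}\mid\partial\omega\in C\,df_1+\dots+C\,df_r\}.
\]
Let $V$ and $U=\langle u_1,\dots,u_s\rangle$ be given by Proposition~\ref{prop:bound} for $K/C$ and $W$. Suppose that $\sum c_if_i=v'+\sum\gamma_j\dlog(w_j)$ with $\Q$-linearly independent $\gamma_j$. By \eqref{eq:lie} the form $dv+\sum\gamma_j\,dw_j/w_j$ lies in $W$. Hence $v\in V$ and $\dlog(w_j)\in\sum_l\Q\,\dlog(u_l)$.

So the condition in (a) is membership in the finite-dimensional space $\partial V+\sum_lC\,\dlog(u_l)$. In the same way, the condition in (b) is membership in $\sum_l\Q\,\dlog(u_l)$. Both are questions of linear algebra.
\end{proof}

\section{Ascending a Liouvillian Tower}

The arguments of this section and the next are adapted from Singer \cite{Sin81,Sin91}; see also \cite{Bro92} and \cite[Chapter~4]{vdPS03}. We give them in full because we need them for all towers.

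\begin{proposition}\label{prop:finite}
A finite extension $F=K(\theta)$ of an effective field $K$ is effective.
\end{proposition}

\begin{proof}
A module $M$ over $F$ is also a module over $K$, and this solves (R).

Let $e=[F:K]$. A stable line of $M$ is a $K$-submodule of dimension $e$, so it gives a stable line in $\bigwedge_K^eM$. The latter has a generator $\xi$ in one of finitely many computable spaces $\ker(\partial+s)$. A non-zero $\xi\in\bigwedge_K^eM$ comes from an $F$-line if and only if
\[
(\iota_\phi\xi)\wedge\xi=0\quad\text{and}\quad(\theta\,\iota_\phi\xi)\wedge\xi=0\qquad\text{for all }\phi\in{\textstyle\bigwedge}^{e-1}\mathrm{Hom}_K(M,K).
\]
The line is then $\{m\mid m\wedge\xi=0\}$, and it is stable if $\partial\xi=-s\xi$. On $\ker(\partial+s)$ these conditions become polynomial equations over $C$ after comparing coefficients. Hence we can decide whether $M$ has a stable line, and find one.

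Repeating this with quotients gives submodules $0=M_0\subset\dots\subset M_r$ with $\dim M_i=i$ such that $M/M_r$ has no stable line. Every stable line of $M$ lies in $M_r$, so it is isomorphic to some $M_i/M_{i-1}$. This solves (E).
\end{proof}

For the rest of the section let $K$ be effective and let $F=K(t)$ have constants $C$, with $t$ transcendental over $K$. Let $t'=a$ (\emph{primitive case}) or $t'=at$ (\emph{exponential case}), with $a\in K$. Fix a monic operator $L=\sum_{i=0}^nb_i\partial^i$ over $F$.

We call the place $t=\infty$ of $\ol K(t)$ \emph{special}, and in the exponential case also the place $t=0$. At a special place $\ord(f')\geq\ord(f)$, so evaluation there commutes with the derivation. The \emph{reduction} $\ol L\in K[\partial]\setminus\{0\}$ at such a place is obtained by multiplying $L$ on the left by the appropriate power of $t$ and evaluating the coefficients. If $u$ is regular at the place and $\Ric_L(u)=0$, then the value of $u$ solves the Riccati equation of $\ol L$.

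At any other place $t=\tau$ put $\pi=t-\tau$. Then $\pi'=\varepsilon_\tau+O(\pi)$ with $\varepsilon_\tau\neq0$, because otherwise $t-\tau$ or $t/\tau$ would be a new constant. Let $\Sigma$ be the finite set of non-special places at which some $b_i$ has a pole.

\begin{lemma}\label{lem:polar}
At each place, the polar parts of the solutions $u\in\ol K(t)$ of $\Ric_L(u)=0$ lie in a computable finite set. At a non-special place $\tau\notin\Sigma$ the polar part is $j\varepsilon_\tau/(t-\tau)$ with $j\in\{0,\dots,n-1\}$.
\end{lemma}

\begin{proof}
Let $\pi$ be the local parameter, with $\pi=1/t$ at $\infty$. Suppose that $u$ has leading term $c\pi^{-e}$, where $e\geq1$ at a special place and $e\geq2$ otherwise. Then $P_i(u)$ has leading term $c^i\pi^{-ie}$. So the minimum of $\ord(b_i)-ie$ is attained at least twice, and $\sum\lc(b_i)c^i=0$, summed over the minimizing $i$. This leaves finitely many pairs $(e,c)$. For each of them we pass to $L_{c\pi^{-e}}$ and continue with poles of smaller order.

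There remains the case $u=c\pi^{-1}+O(1)$ at a non-special place $\tau$. Here
\[
P_i(u)=c(c-\varepsilon_\tau)\cdots(c-(i-1)\varepsilon_\tau)\,\pi^{-i}+O(\pi^{1-i}).
\]
Hence $c$ is a root of the non-zero polynomial $\sum\lc(b_i)\,c(c-\varepsilon_\tau)\cdots(c-(i-1)\varepsilon_\tau)$, summed over the $i$ which minimize $\ord(b_i)-i$. If $\tau\notin\Sigma$, both minima are attained only at $i=n$. This gives the last claim.
\end{proof}

\begin{proposition}\label{prop:E}
Task {\rm(E)} can be solved over $F$.
\end{proposition}

\begin{proof}
Let $u\in F$ solve $\Ric_L(u)=0$. Let $\varphi\in F$ be the sum of its polar parts at $\Sigma$ and at the special places. By Lemma~\ref{lem:polar}, $\varphi$ lies in a computable finite set. The other polar parts of $u$ are $j_\tau\varepsilon_\tau/(t-\tau)$. They are exactly the polar parts of $\dlog(p)$ for $p=\prod(t-\tau)^{j_\tau}$, and $p\in K[t]$ by Galois invariance. Therefore
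\[
\psi:=u-\varphi=u_0+\dlog(p)\qquad\text{with }u_0\in K .
\]
The value $\psi(\infty)$ is $u_0$ in the primitive case and $u_0+\dlog(t^{\deg p})$ in the exponential case. So $u\equiv\varphi+\psi(\infty)$ modulo $\dlog(F^\times)$. Finally, $\psi(\infty)$ solves the Riccati equation of the reduction of $L_\varphi$ at $\infty$. By (E) over $K$ it lies in a computable finite set modulo $\dlog(K^\times)$.
\end{proof}

\begin{proposition}\label{prop:R}
Task {\rm(R)} can be solved over $F$.
\end{proposition}

\begin{proof}
Let $0\neq y\in F$ with $L(y)=0$. It suffices to bound the poles of $y$. Then $(y,\dots,y^{(n-1)})$ lies in a computable finite-dimensional $K$-space, and Lemma~\ref{lem:param}(b) applies.

At a non-special place, $\dlog(y)$ has polar part $\ord_\tau(y)\,\varepsilon_\tau/(t-\tau)$. By Lemma~\ref{lem:polar}, $y$ has poles of computably bounded order at $\Sigma$ and none at the other non-special places. It remains to treat the special places.

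\emph{Exponential case.} Let $ct^m$ be the leading term of $y$ at $0$ or $\infty$. The value $\dlog(c)+ma$ of $\dlog(y)$ solves the Riccati equation of $\ol L$. So $ma-s\in\dlog(K^\times)$ for some $s$ in a computable finite set. Since $F$ has no new constants, $a\notin\Q\,\dlog(K^\times)$. Hence each $s$ admits at most one $m\in\Q$ with $ma-s\in\Q\,\dlog(K^\times)$, and Proposition~\ref{prop:log}(b) finds it.

\emph{Primitive case.} Let $\mu$ be a constant indeterminate. Substituting $t^\mu\sum_{j\ge0}y_jt^{-j}$ into $L$ gives the equations
\begin{equation}\label{eq:T}
\ol L(y_j)+\sum_{i<j}B_{ji}(y_i)=0\qquad(j\geq0)
\end{equation}
with computable $B_{ji}\in K[\mu][\partial]$. We define finite-dimensional $C$-spaces $Y_j\subset K$ recursively. Let $Z_j$ be the $C$-span of the coefficients, with respect to $\mu$, of the elements of $B_{ji}(Y_i)$ for $i<j$. Let $Y_j=\{f\in K\mid\ol L(f)\in Z_j\}$. These spaces are computable by Lemma~\ref{lem:param}(a), or by division if $\ol L$ has order zero. If $y$ has degree $m$, its expansion at $\infty$ solves \eqref{eq:T} for $\mu=m$ with $y_0\ne0$, and $y_j\in Y_j$ by induction.

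For $r=0,1,2,\dots$ regard the equations \eqref{eq:T} with $j\leq r$ as a linear system over $C[\mu]$ in the coordinates of $Y_0\oplus\dots\oplus Y_r$. Let $S_r$ be its solution space over $C(\mu)$. We stop when $y_0$ vanishes on $S_r$. Then each coordinate of $y_0$ is a $C(\mu)$-linear combination of the equations. The degree $m$ must be a root of a common denominator of these combinations, so it is bounded.

Suppose that we never stop. The images of the $S_r$ in $S_0$ form a descending chain of non-zero spaces, so their intersection is non-zero. As all $S_r$ have finite dimension, $\varprojlim S_r$ maps onto this intersection. Thus \eqref{eq:T} has a solution $y_j(\mu)\in K(\mu)$ with $y_0(\mu)\neq0$. The $n+1$ series
\[
g_i=\sum_{j\geq0}y_j(\mu+i)\,t^{i-j}\in K(\mu)((t^{-1})),\qquad i=0,\dots,n,
\]
are annihilated by the operator $L_{\mu a/t}$ of order $n$. So they are linearly dependent over the constants of $K(\mu)((t^{-1}))$. Their degrees are distinct, hence some constant $c_lt^l+c_{l-1}t^{l-1}+\cdots$ has degree $l\ne0$. Then $c_l'=0$ and $lac_l+c_{l-1}'=0$, so $a$ is a derivative in $K(\mu)$. Specializing $\mu$ in $C$ gives $a=f'$ with $f\in K$. But then $t-f$ is a new constant, a contradiction.
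\end{proof}

\begin{theorem}\label{thm:effective}
Every Liouvillian field is effective, uniformly in its tower.
\end{theorem}

\begin{proof}
Over $C$ the tasks (R) and (E) ask for the kernel and the eigenvalues of a matrix. Now apply Propositions~\ref{prop:finite}, \ref{prop:E} and~\ref{prop:R} along the tower, starting with $C\subset C(x)$.
\end{proof}

\section{The Liouvillian Solutions}

\begin{theorem}[{Singer \cite[Theorem~2.4]{Sin81}}]\label{thm:singer}
There is a computable function $J(n)$ with the following property. Let $K$ be a differential field with algebraically closed constants. If $L\in K[\partial]$ has order $n$ and a non-zero solution in a Liouvillian extension of $K$, then $\Ric_L(u)=0$ has a solution which is algebraic over $K$ of degree at most $J(n)$.
\end{theorem}

\begin{proposition}\label{prop:liou}
Let $K$ be a Liouvillian field and $0\neq L\in K[\partial]$. We can compute a Liouvillian field $F$ with $K\subseteq F\subset\U$ and a $C$-basis $y_1,\dots,y_r\in F$ of the space of those solutions of $L(y)=0$ which lie in a Liouvillian extension of $K$ inside $\U$.
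\end{proposition}

\begin{proof}
Let $M$ be the companion module, of dimension $n$. Suppose that it has a non-zero horizontal vector over a Liouvillian extension. By Theorem~\ref{thm:singer} it has a stable line over an extension of degree $e\leq J(n)$. The product of the $e$ conjugates of a generator spans a stable line in $\Sym^eM$ and splits into linear factors over $\ol K$.

Splitting into linear factors is a closed condition, with equations computable by elimination. So, as in Proposition~\ref{prop:finite}, we can decide whether for some $e\le J(n)$ there is a stable line $K\xi\subseteq\Sym^eM$ with $\xi$ split, and find one. Write $\xi=m^j\eta$ with $m$ linear, $j\ge1$ and $m\nmid\eta$. From $\xi\mid\partial\xi$ we get $m\mid\partial m$. So $m$ spans a stable line over a finite extension of $K$.

We pass to this extension and to the quotient module, and repeat until the test fails or the quotient is zero. We obtain a finite extension $K_1$ and a triangular submodule $M_1$ of $K_1\otimes M$. The quotient by $M_1$ has no non-zero horizontal vector over any Liouvillian extension. Hence all Liouvillian solutions come from $M_1$.

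A full solution space of $M_1$ is found by successively solving equations $y'=f$ and $\dlog(y)=f$, with $f$ in the field $K_2$ constructed so far. In the first case Lemma~\ref{lem:param}(a) decides whether there is a solution in $K_2$. In the second case Proposition~\ref{prop:log}(b) decides whether $Nf=\dlog(w)$ for some $N\geq1$ and $w\in K_2^\times$, and if so we adjoin $w^{1/N}$. If the answer is negative, then by Lemma~\ref{lem:trace} the solutions in $\U$ are transcendental over $K_2$, and we adjoin one of them.
\end{proof}

\part{Computing the Elementary Part}\label{part:III}

\section{The Structure of the Elementary Part}

The following theorem is close to the results of Rosenlicht and Singer \cite{RS77} on subfields of elementary extensions. We prove it in the form that we need.

\begin{theorem}\label{thm:structure}
Let $C\subseteq k\subseteq N$ be algebraically closed differential subfields of $\U$. If some $y\in N\setminus k$ is elementary over $k$, then there is $z\in N\setminus k$ with $z'\in\I(k)$ or $\dlog(z)\in\I(k)$.
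\end{theorem}

\begin{proof}
By Lemma~\ref{lem:inside} there is a chain $k=E_0\subset\dots\subset E_n=E$ of algebraically closed differential subfields of $\U$ with $y\in E$ and $\trdeg(E_j/E_{j-1})=1$. Each $E_j$ contains elements $v_j,w_j$ with $v_j'=\dlog(w_j)$, exactly one of which lies in $E_{j-1}$. We replace $N$ by $N\cap E$ and put
\[
\omega_j=dv_j-\frac{dw_j}{w_j}\in\Omega_{E/k}.
\]
These forms are horizontal by \eqref{eq:lie}. By induction, $\omega_1,\dots,\omega_j$ is a basis of the $E$-span $E\,dE_j$.

Every submodule of $\Omega_{E/k}$ is spanned by $C$-linear combinations of the $\omega_j$. Indeed, the derivative of a row of its reduced echelon basis lies in the submodule and vanishes in all pivot columns, so it is zero. We apply this to $E\,dN\neq0$ and choose
\[
\omega=c_1\omega_1+\dots+c_i\omega_i\in E\,dN,\qquad c_j\in C,\quad c_i=1,
\]
with $i$ minimal. By minimality the submodule $E\,dN\cap E\,dE_{i-1}$ is zero. Hence
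\begin{equation}\label{eq:meet}
N\cap E_{i-1}=k .
\end{equation}

The group $\Lambda=\sum_j\Z c_j$ contains $1$, and $\Lambda\cap\Q$ is a direct summand. So $\Lambda$ has a basis $\gamma_1,\dots,\gamma_r$ with $\gamma_1=1/m$ for an integer $m\ge1$. Write $c_j=\sum_ln_{jl}\gamma_l$, and put $u_l=\prod_jw_j^{n_{jl}}$ and $v=\sum_jc_jv_j$. Then
\begin{equation}\label{eq:rel}
\omega=dv-\sum_l\gamma_l\frac{du_l}{u_l},\qquad v'=\sum_l\gamma_l\,\dlog(u_l).
\end{equation}
Moreover $v\in v_i+E_{i-1}$, $u_1\in w_i^mE_{i-1}^\times$, and $u_l\in E_{i-1}$ for $l\geq2$.

The form $\omega$ maps to zero in $\Omega_{E/N}$. By Lemma~\ref{lem:ax}, $v$ and all $u_l$ lie in $N$. By \eqref{eq:meet}, the elements $u_2,\dots,u_r$ and exactly one of $v,u_1$ lie in $k$. Let $z$ be the other one. The second equation in \eqref{eq:rel} gives $z'\in\I(k)$ if $z=v$, and $\dlog(z)\in\I(k)$ if $z=u_1$.
\end{proof}

In a Liouvillian field the element $z$ can be found without algebraic extensions, for the following reason.

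\begin{lemma}\label{lem:unipotent}
Let $K\subseteq F$ be Liouvillian fields. Every horizontal element of $\Omega_{\ol F/K}=\ol F\otimes_F\Omega_{F/K}$ lies in $\Omega_{F/K}$.
\end{lemma}

\begin{proof}
Let $t_1,\dots,t_d$ be the transcendental generators of the tower of $F$ over $C$. Put $\eta_i=dt_i$ for a primitive step and $\eta_i=dt_i/t_i$ for an exponential step. These forms span $\Omega_{F/K}$, and $\partial\eta_i\in\sum_{j<i}F\eta_j$ by \eqref{eq:lie}. Discarding each form that depends on its predecessors, we get a basis with the same property. The coordinates $y_i\in\ol F$ of a horizontal element therefore satisfy $y_i'\in\sum_{j>i}Fy_j$. By descending induction and Lemma~\ref{lem:trace} they lie in $F$.
\end{proof}

\begin{corollary}\label{cor:structure}
Let $K\subseteq F$ be Liouvillian fields with $K$ algebraically closed in $F$. If $F_{\el}\neq K$, then there is $z\in F\setminus K$ with $z'\in\I(K)$ or $\dlog(z)\in\I(K)$.
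\end{corollary}

\begin{proof}
Theorem~\ref{thm:structure} for $\ol K\subseteq\ol F$ yields $z_0\in\ol F\setminus\ol K$. Let $e$ be its degree over $F$.

Suppose that $z_0'\in\I(\ol K)$. Then $dz_0$ is horizontal in $\Omega_{\ol F/K}$. By Lemma~\ref{lem:unipotent} it is fixed by the Galois group of $\ol F/F$. So the sum $z\in F$ of the conjugates of $z_0$ satisfies $dz=e\,dz_0\neq0$. Hence $z\notin K$ and $z-ez_0\in\ol K$. By Lemma~\ref{lem:trace},
\[
z'\in\I(\ol K)\cap F=\I(\ol K)\cap K=\I(K).
\]
If $\dlog(z_0)\in\I(\ol K)$, we argue in the same way with $dz_0/z_0$ and the product $z$ of the conjugates, for which $z/z_0^e\in\ol K$.
\end{proof}

\section{Computing the Elementary Subfield}

\begin{algo}[ElementaryPart]\label{alg:main}\

\noindent\textbf{Input:} Liouvillian fields $K\subseteq F$.

\noindent\textbf{Output:} The field $F_{\el}$, as a tower over $K$ of the kind described in Theorem~\ref{thm:A}.
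\begin{itemize}
\item[1.] Replace $K$ by its algebraic closure in $F$.
\item[2.] Compute the space $H=(\Omega_{F/K})^\partial$ of horizontal forms.
\item[3.] Compute $z_1,\dots,z_r\in F$ such that the $dz_i$ form a $C$-basis of $H\cap dF$.
\item[4.] Compute $w_1,\dots,w_s\in F^\times$ such that the $dw_i/w_i$ form a basis of the $\Q$-span of all forms $dw/w$ in $H$.
\item[5.] If there is $0\ne c\in C^r$ with $\sum c_iz_i'\in\I(K)$, replace $K$ by $K(\sum c_iz_i)$ and go to step~1.
\item[6.] If there is $0\neq q\in\Z^s$ with $\sum q_i\dlog(w_i)\in\I(K)$, replace $K$ by $K(\prod w_i^{q_i})$ and go to step~1.
\item[7.] Return $K$, with the representations found in steps~5 and~6.
\end{itemize}
\end{algo}

\begin{proposition}\label{prop:correct}
Every step of Algorithm~\ref{alg:main} can be carried out. The algorithm stops after at most $\trdeg(F/K)+1$ passes and returns $F_{\el}$.
\end{proposition}

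\begin{proof}
Assume that the current $K$ is a Liouvillian field, as it is at the start. By Theorem~\ref{thm:effective} both $K$ and $F$ are effective. In particular, step~2 is an instance of (R).

Apply Proposition~\ref{prop:bound} to $F/K$ and $W=H$, obtaining $V$ and $U=\langle u_1,\dots,u_l\rangle$. Then $H\cap dF=H\cap dV$, and the $\Q$-span in step~4 is $H\cap\sum_i\Q\,du_i/u_i$. So steps~3 and~4 are linear algebra. By \eqref{eq:lie} the elements $z_i'$ and $\dlog(w_i)$ are killed by $d$, so they lie in $K$. Steps~5 and~6 are thus covered by Proposition~\ref{prop:log}(a). In step~6 we intersect the resulting subspace of $C^s$ with $\Q^s$.

An element $z$ adjoined in step~5 or~6 has $dz\neq0$, so it is transcendental over $K$. Hence $K(z)$ is again a Liouvillian field, and $\trdeg(F/K)$ drops by one. Since $z'$ or $\dlog(z)$ lies in $\I(K)$, the element $z$ is elementary and has the required form. Therefore $F_{\el}$ is the same in every pass, and it contains the returned field.

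Suppose that we reach step~7 with $F_{\el}\neq K$. Let $z$ be as in Corollary~\ref{cor:structure}. If $z'\in\I(K)$, then $0\neq dz\in H$. So $z-\sum c_iz_i\in K$ for some $c\neq0$, and $\sum c_iz_i'\in\I(K)$. If $\dlog(z)\in\I(K)$, then $0\ne dz/z\in H$. So $z^N\in K^\times\prod w_i^{q_i}$ for some $N\geq1$ and $q\neq0$, and $\sum q_i\dlog(w_i)\in\I(K)$. In either case step~5 or~6 would have applied, a contradiction.
\end{proof}

This proves Theorem~\ref{thm:A}. Taking $K=C(x)$ solves problem (1). As $F_{\el}$ is algebraically closed in $F$, we also obtain a linear test: for $y\in F$,
\begin{equation}\label{eq:test}
y\text{ is elementary over }K\quad\Longleftrightarrow\quad dy=0\ \text{ in }\ \Omega_{F/F_{\el}} .
\end{equation}

\begin{example}
The left hand side of \eqref{eq:intro} lies in $F=K(\theta,t_1,t_2)$, where $K=C(x)$ and
\[
\theta'=2x\theta,\qquad t_1'=\theta,\qquad t_2'=t_1+1/x .
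\]
In $\Omega_{F/K}$ we have $\partial(d\theta)=2x\,d\theta$, $\partial(dt_1)=d\theta$ and $\partial(dt_2)=dt_1$. So $H$ has the basis
\[
\frac{d\theta}{\theta},\qquad dt_2-x\,dt_1+\tfrac12\,d\theta,\qquad dt_1-t_1\frac{d\theta}{\theta}.
\]
The first form is logarithmic. The second is $dz$ for $z=t_2-xt_1+\theta/2$, and $z'=1/x$. The third is not closed. The algorithm adjoins $z$ and then $\theta$. In the third pass $H=C\,dt_1$, and step~5 fails because $\int e^{x^2}dx$ is not elementary. Thus $F_{\el}=C(x,\log x,e^{x^2})$.
\end{example}

\section{Computing the Elementary Solutions}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Compute $F$ and $y_1,\dots,y_r$ as in Proposition~\ref{prop:liou}, and then $F_{\el}$ by Algorithm~\ref{alg:main}. For $c\in C^r$ put $y_c=\sum c_iy_i$.

(a) An elementary extension of $K$ inside $\U$ is Liouvillian. By Lemma~\ref{lem:inside}(a) and \eqref{eq:test}, the elementary solutions in $\U$ are therefore the $y_c$ with
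\[
\sum_ic_i\,dy_i=0\quad\text{in }\Omega_{F/F_{\el}} .
\]
We compute a basis $e_1,\dots,e_s\in F_{\el}$ of this space and define, using Wronskians,
\[
L_{\el}(y)=\mathrm{wr}(e_1,\dots,e_s,y)\,/\,\mathrm{wr}(e_1,\dots,e_s).
\]
Being elementary depends only on the isomorphism class of $K\langle y\rangle$ over $K$. So the span of the $e_i$ is stable under the differential Galois group of $L$. Hence $L_{\el}$ has coefficients in $K$ and is a right factor of $L$.

There is no elementary $y\in\U$ with $L(y)=0$ and $L_{\el}(y)\ne0$. By Lemma~\ref{lem:inside}(b) there is none in any extension. Conversely, let $L_{\el}(y)=0$. Embed $K\langle y\rangle$ and $\U$ over $K$ into a common differential field. There $y=\sum\lambda_ie_i$ with constants $\lambda_i$. Adjoining a constant is an elementary step, since $\lambda_i'=\dlog(1)$. So $y$ is elementary.

(b) We may assume $b\neq0$, and by Lemma~\ref{lem:inside}(b) we may work in $\U$. By (a) we can compute the elementary solutions of the operator $(\partial-\dlog(b))L$. The operator $L$ maps this space linearly into $Cb$, and we test whether $b$ is in the image.

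(c) Again we may work in $\U$. Let $u\in\U$ be an elementary solution of $\Ric_L(u)=0$, and choose $y\in\U^\times$ with $\dlog(y)=u$. Then $y$ is a Liouvillian solution of $L$. So $u=\dlog(y_c)$ for a unique point $c\in\mathbb P^{r-1}(C)$. By \eqref{eq:test}, $\dlog(y_c)$ is elementary if and only if
\[
y_c\,d(y_c')-y_c'\,dy_c=0\quad\text{in }\Omega_{F/F_{\el}} .
\]
Comparing coefficients gives finitely many quadratic equations for $c$ over $C$.
\end{proof}

\begin{corollary}\label{cor:series}
Let $f\in C[[x]]$ be given by a non-zero annihilating operator $L\in C(x)[\partial]$ and enough initial terms to determine it. One can decide whether $f$ is elementary over $C(x)$.
\end{corollary}

\begin{proof}
We argue as in the algebraic case \cite{BSS25}. Write $L=QL_{\el}$. The Laurent series $g=L_{\el}(f)$ satisfies $Q(g)=0$. If $g\neq0$, its order is a root of the indicial polynomial of $Q$ at $0$. So finitely many terms of $f$ decide whether $g=0$.
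\end{proof}

\begin{corollary}\label{cor:PV}
Let the differential function field $E$ be a Picard--Vessiot extension of a Liouvillian field $K$, given with a fundamental matrix $Y$. One can decide whether a given $y\in E$ is elementary over $K$.
\end{corollary}

\begin{proof}
We use that a Picard--Vessiot extension is Liouvillian if and only if it is contained in a Liouvillian extension, if and only if the identity component of its group is solvable \cite[Theorem~1.43]{vdPS03}.

Let $G$ be the Galois group of $E/K$. Its Lie algebra $\mathfrak g$ consists of the $K$-derivations of $E$ which send $Y$ to $YX$ for a constant matrix $X$. These are found by linear algebra in $\Omega_{E/K}$. Let $N$ be the last term of the derived series of $G^\circ$. Its Lie algebra $\mathfrak n$ is the last term of the derived series of $\mathfrak g$. So we can test whether $y\in E^N$, by testing whether $\mathfrak n$ kills $y$.

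The elementary elements of $E$ form a $G$-stable differential subfield, hence a Picard--Vessiot extension of $K$. By Lemma~\ref{lem:inside}(a) it is contained in a Liouvillian extension, so it lies in $E^N$. Thus $y$ is not elementary if $y\notin E^N$.

If $y\in E^N$, then $K\langle y\rangle$ embeds into a Liouvillian extension $F$ of $K$. Such towers can be enumerated, since the absence of new constants is decidable as in the proof of Proposition~\ref{prop:liou}. We find $F$ and an embedding by exhaustive search, and apply Theorem~\ref{thm:A}.
\end{proof}

\begin{remark}
Jaoui and Kirby \cite{JK25} ask when a differential equation has an exponentially algebraic solution, that is, one defined implicitly by elementary functions. By their Theorem~A, every such solution of a linear equation with elementary coefficients is elementary. Theorem~\ref{thm:B} therefore decides their question for all these equations, homogeneous or not.
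\end{remark}

\part{Appendix}
\appendix

\section{The Computation of Units}\label{app:units}

The following fact about curves is known. It is used for the computation of differential Galois groups by E.~Compoint and Singer \cite{CS99} and by E.~Hrushovski \cite{Hru02}. We recall a proof.

\begin{lemma}\label{lem:curve}
Let $X$ be a smooth projective curve over the algebraic closure of a finitely generated extension of $\Q$, and let $P_0,\dots,P_r$ be distinct points of $X$. We can compute functions whose divisors generate a subgroup of finite index in the group of principal divisors supported on $P_0,\dots,P_r$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the subgroup of the Jacobian generated by the classes of $P_i-P_0$, and let $\rho$ be its rank. The group of principal divisors in question has rank $r-\rho$. Enumerating all functions on $X$ gives lower bounds for $r-\rho$ which are eventually sharp. It suffices to produce lower bounds for $\rho$ which are eventually sharp, and to stop when the two bounds add up to $r$.

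Compute a projective model of the Jacobian with its group law \cite{And02}. Spread it out, together with the generators of $\Gamma$, to an abelian scheme over a variety over $\Q$. Specialization at a closed point cannot raise the rank of $\Gamma$. By N\'eron's specialization theorem it is injective on $\Gamma$ at some closed point \cite[Chapter~9, \S6]{Lan83}.

Over a number field the rank equals the rank of the Gram matrix of the N\'eron--Tate height \cite[Chapter~5]{Lan83}. Tate's limit formula gives the entries of this matrix to any prescribed accuracy. So every non-zero minor is eventually certified to be non-zero. Running through all closed points and all accuracies yields the required bounds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:units}]
Let $x_1,\dots,x_d$ be a transcendence basis of $F/k$. For $0\ne h\in k[x_1,\dots,x_d]$ let $R_h$ be the integral closure of $k[x_1,\dots,x_d,1/h]$ in $F$. We can compute $h$ with $R\subseteq R_h$, so it suffices to treat $R_h$. We use induction on $d$. For $d=0$ we have $F=k$.

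For $d\geq1$ let $F_0=k(x_1,\dots,x_{d-1})$, and let $F_1$ be the algebraic closure of $F_0$ in $F$. Then $F$ is the function field of a geometrically irreducible smooth projective curve over $F_1$. On this curve the divisor of a unit of $R_h$ is supported on the zeros of $h$ and the poles of $x_d$. Apply Lemma~\ref{lem:curve} over $\ol{F_1}$ and take norms down to $F$. We obtain $u_1,\dots,u_s\in F^\times$ such that every unit $w$ of $R_h$ satisfies
\[
w^N=f\,u_1^{n_1}\cdots u_s^{n_s}\qquad\text{for some }N\geq1,\ n_i\in\Z,\ f\in F_1^\times .
\]
Choose a multiple $g$ of $h$ such that all $u_i$ are units of $R_g$. Then $f$ is a unit of $R_g$. The minimal polynomials of $f$ and $f^{-1}$ over $F_0$ are also their minimal polynomials over $F_0(x_d)$. So their coefficients lie in
\[
F_0\cap k[x_1,\dots,x_d,1/g]=k[x_1,\dots,x_{d-1},1/g_0],
\]
where $g_0$ is the product of the irreducible factors of $g$ which do not involve $x_d$. Hence $f$ is a unit of the integral closure of this ring in $F_1$. The induction hypothesis gives a group $U_1\subset F_1^\times$ for these units, and $U=\langle U_1,u_1,\dots,u_s\rangle$ has the required property.
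\end{proof}

\section*{Notation}
\begin{center}
\begin{tabular}{ll}
$C$ & the algebraic closure of a finitely generated extension of $\Q$\\
$\U$ & a differentially closed field with constants $C$\\
$\dlog(w)$ & the logarithmic derivative $w'/w$\\
$\I(K)$ & the $C$-span of the derivatives and logarithmic derivatives in $K$\\
$M^\partial$ & the horizontal elements of a differential module $M$\\
$\Omega_{F/K}$ & the K\"ahler differentials, with the Lie derivative\\
$\Ric_L$ & the Riccati polynomial of $L$\\
$L_\varphi$ & the operator $L$ with $\partial$ replaced by $\partial+\varphi$\\
$\ol L$ & the reduction of $L$ at a special place\\
$F_{\el}$ & the elements of $F$ that are elementary over $K$\\
$L_{\el}$ & the right factor of $L$ given by its elementary solutions
\end{tabular}
\end{center}

\end{document}
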